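\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{List of assumptions}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\av}{\textup{av}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\jP}{\langle P\rangle}

\title{Suppressed dispersion for a randomly kicked quantum particle\\ without an adiabatic limit}
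\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I consider the Lindblad dynamics of a particle on the line that moves in a singular periodic potential and receives random momentum kicks. For the Dirac comb, Clark found the scaling $t^{5/4}$ in a classical process arising from an adiabatic limit, and he asked whether it holds for the quantum particle. I prove that it does, for every fixed value of the parameters and every initial state. The rescaled position distribution converges to an explicit Gaussian mixture, and the record of repeated phase-space measurements converges as a process to a time-changed Brownian motion. Under moment conditions, the mean square displacement is asymptotic to an explicit multiple of $t^{5/2}$. More generally, a potential whose Fourier coefficients decay like $n^{-a}$ with $0\le a<\frac12$ produces the scaling $t^{5/4+a/2}$. The proof also removes the adiabatic hypothesis from Clark's central limit theorem for large initial momentum.
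\end{abstract}

\section{Introduction}

The momentum of a particle subject to random kicks without friction performs a random walk, and so its position spreads like $t^{3/2}$. A periodic potential would seem irrelevant to this law, since the kinetic energy soon becomes very large. A quantum particle, however, can be Bragg reflected at any energy. When the potential is singular enough, the kicks bring the momentum into resonance so often that the direction of motion is reversed many times.

Clark~\cite{C1} identified this mechanism for the Dirac comb. He first took an adiabatic limit $\lambda\to0$, in which the Hamiltonian acts much faster than the noise and the momentum becomes a classical Markov process. He then proved a functional central limit theorem, with scaling $t^{5/4}$, for the time integral of that process. The error in the first step is of order $\lambda(1+t)$, so the theorem says nothing about the quantum position at large times, and this is the first open question listed in~\cite{C1}. In~\cite{C2} he obtained a Gaussian limit for the quantum position when the initial momentum is large, the time is too short for its size to change, and $\lambda t\to0$. He conjectured there that the adiabatic assumption can be dropped. The present article settles both problems, for a class of potentials that includes the comb.

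Section~\ref{SecResults} introduces the model, states the results, and compares them with earlier work. In Sect.~\ref{SecOverview}, I deduce the main theorem from two estimates on the generator. Section~\ref{SecBloch} analyzes the Hamiltonian at high energy, and Sect.~\ref{SecCorr} proves the two estimates. Section~\ref{SecMSD} treats the mean square displacement. Section~\ref{SecClassical} returns to the classical process and obtains the theorem of~\cite{C1} under weaker hypotheses.

\section{Results and discussion}\label{SecResults}

\subsection{The model and statement of the main results}

Let $X$ and $P=-i\frac{d}{dx}$ be the position and momentum operators on $L^2(\R)$. Let $V$ be a real $2\pi$-periodic distribution with Fourier coefficients $\hat V(n)$, and let $H=P^2+V$ be the form sum. For a fixed $\lambda>0$ and a rate density $j\ge0$, the density matrix of the particle solves
\begin{equation}\label{Model}
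\frac{d}{dt}\rho_t=-\frac i\lambda[H,\rho_t]+\int_\R dv\,j(v)\big(e^{ivX}\rho_te^{-ivX}-\rho_t\big),\qquad \rho_0=\rho .
\end{equation}
Let $L_t$ be the compound Poisson process with jump rate density $j$. If it makes the jumps $v_1,\dots,v_n$ at the times $t_1<\dots<t_n\le t$, set
\[
U_t=e^{-i(t-t_n)H/\lambda}e^{iv_nX}\cdots e^{iv_1X}e^{-it_1H/\lambda}.
\]
Then $\rho_t=\E[U_t\rho U_t^*]$, see~\cite[Appx.~A]{C1}, and observables evolve by $\Phi_t^*(A)=\E[U_t^*AU_t]$.

\begin{assumptions}\label{Ass}\
\begin{enumerate}
\item $\cR=\int dv\,j(v)\in(0,\infty)$, $\int dv\,j(v)v=0$, and $\sigma=\int dv\,j(v)v^2<\infty$.
\item $\sum_{n\in\Z}j(v+\frac n2)$ is a bounded function of $v$.
\item $|\hat V(n)|=gn^{-a}+O(n^{-b})$ as $n\to+\infty$, where $g>0$ and $0\le a<\frac12<b$.
\end{enumerate}
\end{assumptions}

These assumptions are in force throughout. The Dirac comb $\alpha\sum_n\delta(x-2\pi n)$, $\alpha>0$, has $a=0$ and $g=\frac{\alpha}{2\pi}$. An example with $0<a<\frac12$ is $V(x)=|\sin\frac x2|^{a-1}$. Any periodic function of bounded variation may be added to either. Define
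\begin{equation}\label{Nu}
\nu=\frac{\pi\cR g^2}{(\lambda^2\cR^2+4g^2)^{1/2}}\quad\text{if }a=0,\qquad\qquad \nu=\frac{\pi g^2}{4^a\lambda}\quad\text{if }a>0 .
\end{equation}
For the comb this is $\nu=\frac14\cR\alpha^2(\alpha^2+\pi^2\lambda^2\cR^2)^{-1/2}$.

Let $\bB,\bB'$ be independent standard Brownian motions. For $\kappa\ge0$ and $y\in\R$, put
\[
\mathbf K_s=y+(\kappa\sigma)^{1/2}\bB_s,\qquad \mathbf Y_s=\nu^{-1/2}\int_0^sd\bB'_r\,|\mathbf K_r|^{\frac32+a},\qquad \bT^u_sf(y)=\E\big[e^{iu\mathbf Y_s}f(\mathbf K_s)\big].
\]
Conditioning on $\bB$ shows that $\bT^u_s$ is a Feynman--Kac semigroup. It acts on the space $C_0^{\rm ev}$ of real, even, continuous functions vanishing at infinity, and its generator is
\[
\cA=\frac{\kappa\sigma}{2}\frac{d^2}{dy^2}-\frac{u^2}{2\nu}|y|^{3+2a}.
\]
The first result holds in operator norm, and is therefore uniform over all initial states.

\begin{theorem}[Limit in the Heisenberg picture]\label{ThmHeis}
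Let $t\to\infty$ and $\epsilon\to0$ in such a way that $\epsilon^{1+2a}t\to\infty$ and $\epsilon^2t\to\kappa\in[0,\infty)$. Fix $u\in\R$ and set $\theta=\frac\lambda2u\,\epsilon^{\frac32+a}t^{-\frac12}$. For all $f\in C_0^{\rm ev}$ and $s_0>0$,
\[
\sup_{0\le s\le s_0}\Big\|\Phi^*_{st}\big(e^{i\theta X}f(\epsilon P)\big)-e^{i\theta X}(\bT^u_sf)(\epsilon P)\Big\|\longrightarrow0 .
\]
\end{theorem}

A limit theorem for paths requires that the particle be observed. I use the standard joint measurement of position and momentum~\cite{AK}. Let $\omega_{x,p}(y)=\pi^{-1/4}e^{ipy-(y-x)^2/2}$. In a state $\rho$, the outcome $(x,p)$ has density $\frac1{2\pi}\langle\omega_{x,p}|\rho\,\omega_{x,p}\rangle$, and the particle is left in the state $\omega_{x,p}$. Suppose that this measurement is made at the times $0,\Delta,2\Delta,\dots$, with the evolution~\eqref{Model} in between. Write $(x_r,p_r)$ for the most recent outcome at time $r$.

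\begin{theorem}[Main result]\label{Main}
Fix $\lambda>0$ and any density matrix $\rho$. Set $c_t=\frac\lambda2\nu^{\frac12}\sigma^{-\frac34-\frac a2}t^{-\frac54-\frac a2}$, and let $t\to\infty$.
\begin{enumerate}
\item For the unobserved particle, the distribution of $c_tX$ in the state $\rho_t$ converges weakly to the law of $\int_0^1d\bB'_r|\bB_r|^{\frac32+a}$.
\item If $\Delta=\Delta(t)$ satisfies $\Delta/t\to0$ and $\Delta/t^{\frac34+\frac a2}\to\infty$, then in the Skorokhod space
\[
\Big((\sigma t)^{-\frac12}|p_{st}|,\ c_t\,x_{st}\Big)_{s\ge0}\Longrightarrow\Big(|\bB_s|,\ \int_0^sd\bB'_r\,|\bB_r|^{\frac32+a}\Big)_{s\ge0}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Mean square displacement]\label{ThmMSD}
If also $\int dv\,j(v)|v|^3<\infty$ and $\Tr[\rho(X^2+P^2)]<\infty$, then
\[
\lim_{t\to\infty}t^{-\frac52-a}\,\Tr[\rho_tX^2]=\frac{8(2\sigma)^{\frac32+a}\,\Gamma(2+a)}{(5+2a)\sqrt\pi\,\lambda^2\nu}.
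\]
\end{theorem}

The case $\kappa=0$ of Thm.~\ref{ThmHeis} gives the following. With $a=0$ and $\lambda=1$, it is the statement conjectured in~\cite[Sect.~1]{C2}.

\begin{corollary}[Large initial momentum]\label{Cor}
Fix $\rho$ and $y\neq0$, and start the dynamics from $e^{iyX/\epsilon}\rho e^{-iyX/\epsilon}$. If $\epsilon^{1+2a}t\to\infty$ and $\epsilon^2t\to0$ as $\epsilon\to0$, then the distribution of $\epsilon^{\frac32+a}t^{-\frac12}X$ at time $t$ converges to a centered Gaussian with variance $4|y|^{3+2a}/(\lambda^2\nu)$.
\end{corollary}

Finally, the method applies at $\lambda=0$. Let $K_t$ be the classical momentum process of~\cite{C1}, whose definition is recalled in Sect.~\ref{SecClassical}.

\begin{theorem}[The adiabatic process]\label{ThmCl}
Let $V$ be the Dirac comb and $\nu=\frac14\cR\alpha$. For any initial law that does not charge $\frac12\Z$, there is convergence in the Skorokhod space
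\[
\Big((\sigma t)^{-\frac12}|K_{st}|,\ \nu^{\frac12}\sigma^{-\frac34}t^{-\frac54}\int_0^{st}dr\,K_r\Big)_{s\ge0}\Longrightarrow\Big(|\bB_s|,\ \int_0^sd\bB_r'\,|\bB_r|^{\frac32}\Big)_{s\ge0}.
\]
\end{theorem}

\subsection{Further discussion and background}

\subsubsection{Heuristics for the limit theorem}

The following picture adapts that of~\cite{C1} to $\lambda>0$. It is not used in the proofs. A large momentum $p$ at distance $\delta$ from $\frac12\Z$ is resonantly coupled to a single momentum near $-p$. The two form a two-level system with detuning $2|p|\delta$ and coupling of modulus about $g|2p|^{-a}$. The system oscillates until the next kick, and the probability of a reflection is a Lorentzian function of $\delta$. Averaging over $\delta$ gives reflections at a rate close to $\nu|p|^{-1-2a}$. A particle of speed $2|p|/\lambda$ that reverses at this rate gains variance at the rate $4|p|^{3+2a}/(\lambda^2\nu)$.

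The difficulty is that the quantum dynamics also carries coherences between different momenta. At fixed $\lambda$ these are as large as the reflection probability, and they must be controlled over about $p^2$ kicks.

\subsubsection{Related limit theorems}

Theorem~\ref{ThmCl} is the main theorem of~\cite{C1} with fewer hypotheses. There $j$ is symmetric, has an exponential moment, and is bounded below near zero, and the initial law has a second moment. The preprint~\cite{C1} states the constant as $\cR\alpha$. Its function $\mathbf R_-$ is four times the reflection probability $2\mathbf r_+\mathbf r_-$ that it is meant to equal, and the value $\frac14\cR\alpha$ found here agrees with~\cite{C2}. For the comb, \eqref{Nu} tends to this value as $\lambda\to0$, so the two orders of the limits $\lambda\to0$ and $t\to\infty$ give the same law.

Without a periodic potential, white-noise potentials in the continuum give a mean square displacement of order $t^3$; see~\cite{HKOS} and its references. On the lattice, where the velocity is bounded, a periodic operator with Markovian noise is diffusive~\cite{STZ}.

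Several ingredients of the proof are known. The overall scheme is the perturbed test function method~\cite{Kurtz,PSV}. The idea of replacing functions of $|P|$ by functions of $H$ is from~\cite{C1}. Lemma~\ref{LemPairs} is an estimate on Riesz projections of the kind developed in~\cite{DM}, and Lem.~\ref{LemDeph} uses the Fourier argument of~\cite{BDM}. The new step is an operator-valued corrector for the velocity that includes the coherences. Its error is measured by the operator norm in each Bloch fiber, averaged over the fibers.

\subsubsection{Further mathematical questions}

I do not treat $a\ge\frac12$. The heuristics suggest that the scaling $t^{3/2}$ returns there, with reflections surviving in the limit only at $a=\frac12$. The conjectures in~\cite{C1} on a model with friction also remain open.

\section{Overview for the proof of Theorem~\ref{Main}}\label{SecOverview}

I write $\langle y\rangle=(1+y^2)^{1/2}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $j,V,\lambda,u$ and on a fixed test function, but never on the scale parameters or the fiber. Without loss of generality $b<1$. Fix $0<\eta<\min(\frac12-a,\,b-\frac12)$.

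In the momentum representation, $L^2(\R)$ is the direct integral of the spaces $\ell^2(q+\Z)$ over $q\in\R/\Z$. In each fiber $V$ has the entries $\hat V(p-p')$, which are bounded by some $V_*$. Hence
\[
|\langle f|Vf\rangle|\le V_*\|f\|_{\ell^1}^2\le V_*\sum_{p\in q+\Z}(p^2+c)^{-1}\,\langle f|(P^2+c)f\rangle ,
\]
and the sum tends to zero as $c\to\infty$. Thus $H$ is well defined and has compact resolvent in each fiber. Adding a constant to $V$ does not change the dynamics, so I assume that $\frac12P^2+1\le H\lesssim\jP^2$.

Call a bounded operator \emph{periodic} if it is a family $(A_q)$ acting on the fibers. Besides the operator norm $\|A\|$, I use
\[
\|A\|_\av=\int_0^1dq\,\|A_q\| ,
\]
and I write $O_\av$ for errors in this norm. The operators constructed below are defined in every fiber, and the bounds on their operator norms hold in every fiber.

Let $\Pi(A)$ be the diagonal part of $A$ in the momentum basis. With $\gamma=\lambda\cR$, define
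\[
\tau_v(A)=e^{-ivX}Ae^{ivX},\qquad \cK A=\frac1\cR\int dv\,j(v)\tau_v(A),\qquad \cS A=\gamma\int_0^\infty ds\,e^{-\gamma s}e^{isH}Ae^{-isH}.
\]
The entries of $\tau_v(A)$ are $A(p+v,p'+v)$, and $\tau_v(H)=H+2vP+v^2$. In an eigenbasis of $H_q$, the map $\cS$ multiplies the entry between the energies $E,E'$ by $\gamma/(\gamma-i(E-E'))$. At $\lambda=0$, I define $\cS$ as the weak limit, which retains the entries with $E=E'$. The maps $\Pi$ and $\cS$ are contractions in each fiber. By (2) of List~\ref{Ass}, and because $\cS$ commutes with left multiplication by $H^{1/2}$,
\begin{equation}\label{Basic}
\|\cK A\|_\av\le\|A\|_\av,\qquad\|\cK A\|\lesssim\|A\|_\av,\qquad\|\jP(\cS A)_q\|\lesssim\|\jP A_q\| .
\end{equation}
For $\lambda>0$, the Heisenberg generator is $\cL A=\frac i\lambda[H,A]+\cR(\cK A-A)$. Since $i[H,\cS B]=\gamma(\cS B-B)$,
\begin{equation}\label{LS}
\cL\cS B=\cR(\cK\cS B-B).
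\end{equation}
The position enters through the contraction semigroup
\[
\Phi_s^\theta(A)=e^{-i\theta X}\Phi_s^*(e^{i\theta X}A)=\E[\tau_\theta(U_s)^*AU_s],
\]
which preserves periodic operators.

\begin{lemma}\label{LemBasic}
Let $A$ be periodic and $\vartheta=2\theta/\lambda$.
\begin{enumerate}
\item $\|\Phi_s^\theta A\|\le e^{-\cR s}\|A\|+C\|A\|_\av$, and hence $\int_0^Tds\,\|\Phi_s^\theta A\|\lesssim\|A\|+T\|A\|_\av$.
\item If $[H,A]$ and $\theta PA$ are bounded, then
$\Phi_T^\theta A-A=\int_0^Tds\,\Phi_s^\theta\big(\cL A+i\vartheta(P+\tfrac\theta2)A\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Moving the kicks to the left gives $U_s=e^{iL_sX}W_s$ with $W_s$ a periodic unitary. Therefore $\|(\Phi_s^\theta A)_q\|\le\E\|A_{q+L_s}\|$. Given that a kick has occurred, $L_s$ has a density modulo one with a bound independent of $s$. This proves (1).

For (2), note that $P$ is infinitesimally $H$-bounded, so $\tau_\theta(H)$ has the same domain as $H$. The process $\tau_\theta(U_s)^*AU_s$ has weak derivative $\tau_\theta(U_s)^*\frac i\lambda(\tau_\theta(H)A-AH)U_s$ between kicks. At a kick $v$ it jumps by $\tau_\theta(U_{s-})^*(\tau_v(A)-A)U_{s-}$. Now take expectations.
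\end{proof}

To a real polynomial $\varphi$, I associate the function $f(y)=\varphi\big((1+y^2)^{-1}\big)$ and the operator $F=\varphi\big((1+\epsilon^2H)^{-1}\big)$. Let $\cD$ be the set of those $f$ for which $\varphi(x)$ is divisible by $x^3$. It is a core for $\cA$; see Appendix~\ref{AppCore}. The next two propositions are proved in Sect.~\ref{SecCorr}.

\begin{proposition}[Functions of the energy]\label{PropEven}
For every polynomial $\varphi$ and $0<\epsilon\le1$,
\begin{enumerate}
\item $\|\langle\epsilon P\rangle(F-f(\epsilon P))\|\lesssim\epsilon$,
\item $\|\cR(\cK F-F)-\frac\sigma2\epsilon^2f''(\epsilon P)\|\lesssim\epsilon^3+\int dv\,j(v)\min(\epsilon^2v^2,\epsilon^3|v|^3)$.
\end{enumerate}
The bound in (2) is $o(\epsilon^2)$, and it is $O(\epsilon^3)$ if $j$ has a third moment.
\end{proposition}

\begin{proposition}[Corrector for the velocity]\label{PropOdd}
Suppose that $\lambda>0$, or that $\lambda=a=0$. There is a continuous even function $m$, with $m(p)\sim\frac1{2\nu}|p|^{1+2a}$ at infinity, for which the following holds. For $f\in\cD$ and $0<\epsilon\le1$, there is a self-adjoint periodic operator $B$ such that $\chi=\cS B$ satisfies
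\begin{enumerate}
\item $\|B\|\lesssim\epsilon^{-2-2a}$ and $\|\jP\chi\|\lesssim\epsilon^{-3-2a}$,
\item $\|\jP(\chi-m(P)Pf(\epsilon P))\|_\av\lesssim\epsilon^{-\frac52-2a}$,
\item $\|\cR(\cK\chi-B)+Pf(\epsilon P)\|_\av\lesssim\epsilon^{-\frac12-a+\eta}$.
\end{enumerate}
\end{proposition}

I also use two results from~\cite{EK}.

\smallskip\noindent\textbf{(EK1)} \cite[Thm.~1.6.5]{EK}. Let $\bT_s$ be a strongly continuous contraction semigroup on a Banach space $\mathcal X$, with generator $\cA$ and core $\cD$. Let $T_n$ be contractions on Banach spaces $\mathcal X_n$, let $\pi_n:\mathcal X\to\mathcal X_n$ be uniformly bounded linear maps, and let $h_n\to0$. Suppose that $\|T_n\pi_nf-\pi_nf-h_n\pi_n\cA f\|=o(h_n)$ for all $f\in\cD$. Then $\|T_n^{\lfloor s/h_n\rfloor}\pi_nf-\pi_n\bT_sf\|\to0$ for all $f\in\mathcal X$, uniformly for bounded $s$.

\smallskip\noindent\textbf{(EK2)} \cite[Thms.~4.2.11, 4.2.12]{EK}. Consider Markov processes, or Markov chains with time step tending to zero, with transition operators $T_n(s)$. Let $\Xi_n$ be measurable maps from their state spaces into a locally compact separable metric space $\Omega$, such that the image processes are c\`adl\`ag. Let $T(s)$ be a Feller semigroup on $C_0(\Omega)$. Suppose that $\|T_n(s)(k\circ\Xi_n)-(T(s)k)\circ\Xi_n\|_\infty\to0$ for all $s\ge0$ and $k\in C_0(\Omega)$, and that the initial laws of the image processes converge. Then the image processes converge in the Skorokhod space to the corresponding Feller process.

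\begin{proof}[Proof of Thm.~\ref{ThmHeis}]
Here $\vartheta=u\epsilon^{\frac32+a}t^{-\frac12}$. Put $\varsigma=(\epsilon^{1+2a}t)^{-1/2}$, so that $\varsigma\to0$ and $\epsilon+t^{-1}\lesssim\varsigma$. For $f\in\cD$, take the test operator
\[
A=F+i\vartheta\chi,\qquad\text{which satisfies}\quad\|A-f(\epsilon P)\|\lesssim\varsigma .
\]
Lemma~\ref{LemBasic}(2) applies to $A$. We have $\cL F=\cR(\cK F-F)$, and $\cL\chi=\cR(\cK\chi-B)$ by~\eqref{LS}. Write
\begin{equation}\label{Gen}
\cL A+i\vartheta PA=\cL F+i\vartheta(PF+\cL\chi)-\vartheta^2P\chi=t^{-1}(\cA f)(\epsilon P)+\cE .
\end{equation}
The two propositions give
\begin{align*}
t\,\cL F&=\tfrac{\kappa\sigma}2f''(\epsilon P)+o(1),\\
t|\vartheta|\,\|PF+\cL\chi\|_\av&\lesssim t^{\frac12}\epsilon^{\frac32+a}\epsilon^{-\frac12-a+\eta}\lesssim\epsilon^\eta,\\
t\vartheta^2P\chi&=u^2\epsilon^{3+2a}m(P)P^2f(\epsilon P)+O_\av(\epsilon^{\frac12})=\tfrac{u^2}{2\nu}|\epsilon P|^{3+2a}f(\epsilon P)+o_\av(1).
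\end{align*}
In the second line I used $\|P(F-f(\epsilon P))\|\lesssim1$. Together with Prop.~\ref{PropOdd}(1), these show that
\begin{equation}\label{Err}
t\|\cE\|_\av\to0,\qquad\|\cE\|\lesssim\varsigma .
\end{equation}
The remaining term $\frac i2\vartheta\theta A$ in Lem.~\ref{LemBasic}(2) has norm $o(1/t)$. Hence Lem.~\ref{LemBasic} yields, for all $s\ge0$,
\begin{equation}\label{Int}
\Big\|\Phi^\theta_{st}f(\epsilon P)-f(\epsilon P)-\int_0^sdr\,\Phi^\theta_{rt}(\cA f)(\epsilon P)\Big\|\le C\varsigma+s\cdot o(1).
\end{equation}

Choose any $h\to0$ with $\varsigma/h\to0$. By~\eqref{Int},
\begin{equation}\label{Short}
\sup_{s\le h}\|\Phi^\theta_{st}f(\epsilon P)-f(\epsilon P)\|\to0
\end{equation}
for $f\in\cD$, and by density for all $f\in C_0^{\rm ev}$. Applying~\eqref{Short} to $\cA f$ inside~\eqref{Int} gives
\begin{equation}\label{Step}
\|\Phi^\theta_{ht}f(\epsilon P)-f(\epsilon P)-h(\cA f)(\epsilon P)\|=o(h),\qquad f\in\cD .
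\end{equation}
Now (EK1), with the maps $f\mapsto f(\epsilon P)$, gives the theorem with $s$ rounded down to a multiple of $h$. The rounding is removed by~\eqref{Short}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main} and Cor.~\ref{Cor}]
\emph{Part (1) and the corollary.} For Part (1) take $\epsilon=t^{-1/2}$, $\kappa=1$ and $y=0$. For the corollary take $\kappa=0$. If $k$ is bounded and continuous, then $e^{i\theta X}k(y+\epsilon P)$ converges strongly to $k(y)$. So Thm.~\ref{ThmHeis} implies
\begin{equation}\label{Weak}
\Tr[\rho_{st}e^{i\theta X}f(\epsilon P)]\to\bT^u_sf(y),\qquad f\in C_0^{\rm ev}.
\end{equation}
For $0\le f\le1$, the Cauchy--Schwarz inequality gives
\[
\big|\Tr[\rho_te^{i\theta X}(1-f(\epsilon P))]\big|^2\le1-\Tr[\rho_tf(\epsilon P)]\to1-\bT^0_1f(y).
\]
Letting $f$ increase to $1$, I obtain $\Tr[\rho_te^{i\theta X}]\to\E[e^{iu\mathbf Y_1}]$. Both claims follow from L\'evy's continuity theorem.

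\smallskip\noindent\emph{Part (2).} Take $\epsilon=t^{-1/2}$ and $h=\Delta/t$. Then $\varsigma=t^{-\frac14+\frac a2}=o(h)$. The outcomes form a Markov chain on $\R^2$ with transition operator
\[
Tk(x,p)=\langle\omega_{x,p}|\Phi_\Delta^*(\hat k)\,\omega_{x,p}\rangle,\qquad\hat k=\int\frac{dx\,dp}{2\pi}\,k(x,p)\,|\omega_{x,p}\rangle\langle\omega_{x,p}| .
\]
Let $k_f(x,p)=e^{i\theta x}f(\epsilon p)$, with $f$ bounded and Lipschitz. Integrating over $x$ in the momentum representation gives
\[
\hat k_f=e^{i\theta X}\pi^{-\frac12}\int dp\,f(\epsilon p)\,e^{-\frac12(P+\theta-p)^2-\frac12(P-p)^2}=e^{i\theta X}f(\epsilon P)+O(\epsilon).
\]
Also $\langle\omega_{x,p}|e^{i\theta X}f(\epsilon P)\omega_{x,p}\rangle=k_f(x,p)+O(\epsilon)$, uniformly in $(x,p)$. For $f\in\cD$, both $f$ and $\cA f$ are Lipschitz, and $\epsilon=o(h)$. Thus~\eqref{Step} implies $\|Tk_f-k_f-hk_{\cA f}\|_\infty=o(h)$. By (EK1),
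\begin{equation}\label{Chain}
\big\|T^{\lfloor s/h\rfloor}k_f-k_{\bT_s^uf}\big\|_\infty\to0\qquad\text{for all }u\in\R,\ f\in C_0^{\rm ev}.
\end{equation}

Map $(x,p)$ to $(y,z)=(\epsilon|p|,\frac\lambda2\epsilon^{\frac52+a}x)$ in $\Omega=[0,\infty)\times\R$, so that $k_f=e^{iuz}f(y)$. The semigroup of the Markov process $(|\mathbf K|,\mathbf Y)$ sends $e^{iuz}f(y)$ to $e^{iuz}\bT^u_sf(y)$. The functions $f(y)\int du\,w(u)e^{iuz}$, with $w\in L^1$, span a dense subspace of $C_0(\Omega)$. On these functions the Feller property follows from that of $\bT_s^u$ and the Riemann--Lebesgue lemma. The convergence required in (EK2) follows on them from~\eqref{Chain} by dominated convergence in $u$. The first outcome has a law independent of $t$, so its image tends to $(0,0)$. Thus (EK2) gives convergence to $(|\mathbf K|,\mathbf Y)$ with $\kappa=1$ and $y=0$, which is the claim.
\end{proof}

\section{Bloch estimates near the half-spaced lattice}\label{SecBloch}

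In this section and the next, either $\lambda>0$ or $\lambda=a=0$.

Write each $p\in\R$ as $\frac n2+\delta(p)$ with $n\in\Z$ and $\delta(p)\in[-\frac14,\frac14)$. Set $N(p)=|n|$ and $p^\star=-\frac n2+\delta(p)$. In a given fiber, $\delta(p)=\delta(q)=\delta$ is constant and $N(p)$ has a fixed parity. The fiber is the union of the pairs $\cC_N=\{\delta+\frac N2,\delta-\frac N2\}$. Their kinetic energies are $E_N\pm N\delta$, where $E_N=\frac14N^2+\delta^2$.

Let $Q_N^0$ be the projection onto $\ell^2(\cC_N)$, and let $Q_N$ be the spectral projection of $H_q$ for the interval $|E-E_N|<\frac N2$. These intervals are disjoint. Define
\[
w_N(p)=\frac1{(N+N(p))(1+|N-N(p)|)} .
\]
Summing over a fiber gives
\begin{equation}\label{Sums}
\sum_pw_N(p)\lesssim\frac{\log N}N,\qquad\sum_pw_N(p)^2\lesssim\frac1{N^2},\qquad\sum_p\langle p\rangle^2w_N(p)^2\lesssim1 .
\end{equation}

\begin{lemma}\label{LemPairs}
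The following hold for all sufficiently large $N$, uniformly in the fiber.
\begin{enumerate}
\item $\|Q_N-Q_N^0\|\lesssim N^{-1}$. The two eigenvalues belonging to $Q_N$ are at distance at least $N/5$ from the rest of the spectrum.
\item There is an isometry $J_N$ of $\ell^2(\cC_N)$ onto the range of $Q_N$ such that $|(J_N-Q_N^0)(p,p')|\lesssim w_N(p)$ and $Q_N^0J_N=I+O(N^{-2})$.
\item The matrix $h_N=J_N^*HJ_N$ satisfies
\[
h_N=E_N+\hat V(0)+\begin{pmatrix}N\delta&\hat V(N)\\ \hat V(-N)&-N\delta\end{pmatrix}+O\Big(\frac{\log N}N\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|z-E_N|=\frac N2$. For $p\in\cC_N$ we have $|p^2-z|\ge\frac N4$. For $p\in\cC_{N'}$ with $d=|N-N'|\ge2$,
\[
|p^2-z|\ge|p^2-E_N|-\tfrac N2\ge\tfrac14\big((d-2)N+(d-1)N'\big).
\]
In both cases $|p^2-z|^{-1}\lesssim w_N(p)$. Put $R_0=(P^2-z)^{-1}$. By~\eqref{Sums}, for large $N$,
\[
\big\||R_0|^{\frac12}V|R_0|^{\frac12}\big\|\le V_*\sum_p|p^2-z|^{-1}\le\tfrac12 .
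\]
So the Neumann series converges, and $(H-z)^{-1}=R_0-R_0TR_0$, where $T=\sum_{n\ge0}V(-R_0V)^n$ has entries bounded by $2V_*$. Integration over the circle gives
\begin{equation}\label{Entries}
|(Q_N-Q_N^0)(p,p')|\lesssim Nw_N(p)w_N(p').
\end{equation}
The Hilbert--Schmidt norm of this matrix is $O(N^{-1})$. In particular $Q_N$ has rank two.

On $\ell^2(\cC_N)$ define $\Gamma=(Q_N^0Q_NQ_N^0)^{1/2}$. Since $I-\Gamma^2=Q_N^0(Q_N-Q_N^0)^2Q_N^0$, we have $\Gamma=I+O(N^{-2})$. Put $J_N=Q_N\Gamma^{-1}$. This is an isometry with $Q_N^0J_N=\Gamma$, and (2) follows from~\eqref{Entries}.

The rows of the equation $HJ_N=J_Nh_N$ indexed by $\cC_N$ read
\[
\Gamma(h_N-E_N)=(P^2-E_N)\Gamma+Q_N^0VJ_N .
\]
By (2) and~\eqref{Sums}, $Q_N^0VJ_N=Q_N^0VQ_N^0+O(N^{-1}\log N)$. Also $P^2-E_N=O(N)$ on $\cC_N$, so $\Gamma$ can be replaced by $I$ at a cost $O(N^{-1})$. This proves (3). The eigenvalues of $h_N$ thus lie within $\frac N4+C$ of $E_N$, which completes (1).
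\end{proof}

Part (3) has the following consequence. When $N|\delta|$ exceeds a suitable constant,
\begin{equation}\label{TwoLevel}
\begin{gathered}
\text{the eigenvalues of $h_N$ differ by at least $N|\delta|$, and}\\
\text{its eigenvectors are within $O\big((N|\delta|)^{-1}\big)$ of the coordinate vectors.}
\end{gathered}
\end{equation}
The larger eigenvalue goes with the larger value of $p^2$.

Now let $M$ be large, and set
\[
\ell=\frac{\log M}M,\qquad k_M(\delta)=\frac1{1+M^2\delta^2},\qquad e_M=M^{-\frac32-a-\eta}.
\]
The choice of $\eta$ ensures that $\ell^2+M^{-1-a-b}\lesssim e_M$. I use two windows of momenta,
\[
W=\{p:M\le N(p)\le10M\},\qquad W'=\{p:\tfrac M2\le N(p)\le11M\}.
\]
Let $Q_W=\sum Q_N$ and $J=\sum J_NQ_N^0$, with the sums over the pairs in $W$. Put $Z=J-1_W$. The row and column sums of $|Z(p,p')|$ are $O(\ell)$, so $\|Z\|\lesssim\ell$ by Schur's test. By~\eqref{Sums}, the Hilbert--Schmidt norm of $\jP Z$ is $O(M^{1/2})$. Since $Q_W-1_W=JJ^*-1_W=ZJ^*+1_WZ^*$,
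\begin{equation}\label{Window}
\|Z\|+\|Q_W-1_W\|\lesssim\ell,\qquad\|\jP(Q_W-1_W)\|\lesssim M^{\frac12}.
\end{equation}
The same holds for $W'$.

The next lemma says that, in a typical fiber, the evolution between two kicks destroys the coherences at high momentum.

\begin{lemma}\label{LemDeph}
If $B$ is periodic and $1_{W^c}B1_{W^c}=0$, then $\|\cS B-\Pi B\|_\av\lesssim\ell\|B\|$. The same holds for $W'$.
\end{lemma}

\begin{proof}
We have $B=1_WB+1_{W^c}B1_W$, and both $\cS$ and $\Pi$ commute with taking adjoints. So I may assume that $B=1_WB$ and $\|B\|=1$. Fix a fiber. By~\eqref{Window},
\[
B=B_0+B_1+O(\ell),\qquad B_0=\sum_NQ_NBQ_N,\qquad B_1=Q_WB-B_0 ,
\]
and $\|B_1\|\le2$. By Lem.~\ref{LemPairs}(1), $B_1$ only connects energies that differ by at least $D=M/10$.

Take a smooth $\zeta$ that vanishes near $0$ and equals $1$ for $|x|\ge1$. The functions $\zeta(x)/(\frac\gamma D-ix)$ are bounded in $H^1(\R)$, uniformly in $D$. They therefore have the form $\int ds\,w(s)e^{isx}$ with $\|w\|_1\lesssim1$. Comparing entries in an eigenbasis gives
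\[
\cS B_1=\frac\gamma D\int ds\,w(s)\,e^{isH/D}B_1e^{-isH/D}=O(M^{-1}).
\]

Let $\cS_N$ be defined like $\cS$, with $h_N$ in place of $H$. Then
\[
\cS B_0=J\Big(\bigoplus_N\cS_N(J_N^*BJ_N)\Big)J^*=\bigoplus_N\cS_N(Q_N^0BQ_N^0)+O(\ell).
\]
By~\eqref{TwoLevel}, $\|\cS_N-\Pi\|\lesssim(1+M|\delta|)^{-1}$ as maps on $2\times2$ matrices. This bound is trivial when $M|\delta|$ is bounded. Hence $\|(\cS B-\Pi B)_q\|\lesssim\ell+(1+M|\delta(q)|)^{-1}$, and it remains to integrate over $q$.
\end{proof}

Next I identify the reflection probability. For $p\ne0$ define
\[
\mathsf p(x,y)=\frac{2y^2}{\gamma^2+4x^2+4y^2},\qquad y_p=g|2p|^{-a},\qquad r(p)=\frac{\pi\cR\,y_p^2}{|p|(\gamma^2+4y_p^2)^{1/2}} .
\]
By~\eqref{Nu}, $r(p)\sim\nu|p|^{-1-2a}$ at infinity. Extending the following integral to the whole line shows that
\begin{equation}\label{Mean}
2\cR\int_{-1/4}^{1/4}d\delta\;\mathsf p(2|p|\delta,y_p)=r(p)+O(p^{-2}).
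\end{equation}
For the values of $y$ that occur below, $y$ is bounded and $\gamma^2+y^2$ is bounded away from zero. In this range,
\begin{equation}\label{Deriv}
\mathsf p+\langle x\rangle|\partial_x\mathsf p|\lesssim\langle x\rangle^{-2},\qquad|\partial_y\mathsf p|\lesssim y\langle x\rangle^{-2}.
\end{equation}

\begin{lemma}\label{LemRefl}
Let $\phi$ be real, odd and supported in $1\le|y|\le4$, with $\|\phi\|_{C^2}\le1$. Put
\[
d(p)=\phi(p/M),\qquad G=\cS(d(P))-d(P),\qquad\mathsf e(p,\delta)=-2\,\mathsf p(2|p|\delta,y_p)\,d(p).
\]
Then
\begin{enumerate}
\item $\|G\|_\av\lesssim\ell$ and $\|1_{W^c}G1_{W^c}\|\lesssim\ell^2$,
\item $\|\jP G\|\lesssim M$ and $\|\jP G\|_\av\lesssim M^{1/2}$,
\item $\|\Pi G-\mathsf e(P,\delta(P))\|_\av\lesssim e_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=d(P)$, and note that $d$ is supported in $W$.

\smallskip\noindent Part (1): The first bound is Lem.~\ref{LemDeph}. Since $Q_W$ commutes with $H$, \eqref{Window} gives $\|1_We^{-isH}1_{W^c}\|\lesssim\ell$ for all $s$. So $1_{W^c}e^{isH}De^{-isH}1_{W^c}=O(\ell^2)$, and the second bound follows by averaging over $s$.

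\smallskip\noindent Part (2): The first bound follows from~\eqref{Basic}. For the second, write
\[
\cS D=1_W\cS D+(Q_W-1_W)\cS D+\cS\big((1_W-Q_W)D\big).
\]
By~\eqref{Basic} and~\eqref{Window}, $\jP G=\jP1_WG+O(M^{1/2})$. The first term is $O_\av(M\ell)$.

\smallskip\noindent Part (3): Outside $W$ this follows from Part (1). For $p\in\cC_N\subset W$,
\[
G(p,p)=\sum_{p'}\mathsf t(p,p')\big(d(p')-d(p)\big),
\]
where $\mathsf t(p,p')$ is the time average of $|e^{-isH}(p',p)|^2$ that appears in $\cS$. By Lem.~\ref{LemPairs}, uniformly in $s$,
\[
\|(I-Q_N^0)e^{-isH}Q_N^0\|\lesssim N^{-1},\qquad Q_N^0e^{-isH}Q_N^0=e^{-ish_N}+O(N^{-2}).
\]
For the second relation, the range of $I-Q_N$ contributes at most $\|(I-Q_N)Q_N^0\|^2$. The first relation shows that the terms with $p'\notin\cC_N$ add up to $O(M^{-2})$.

Let $2x$ be the difference of the diagonal entries of $h_N$, and let $y$ be the modulus of its off-diagonal entry. The off-diagonal entry of $e^{-ish_N}$ has squared modulus $\frac{y^2}{x^2+y^2}\sin^2\big(s\sqrt{x^2+y^2}\big)$, whose time average is $\mathsf p(x,y)$. Thus $\mathsf t(p,p^\star)=\mathsf p(x,y)+O(M^{-2})$.

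By Lem.~\ref{LemPairs}(3) and (3) of List~\ref{Ass},
\[
x=2|p|\delta+O(\ell+\delta^2),\qquad y=y_p+O(M^{-b})=O(M^{-a}).
\]
Since $d$ is odd, $d(p^\star)=-d(p)+O(M^{-1})$. It follows from~\eqref{Deriv} that, uniformly in $p\in W$,
\[
|G(p,p)-\mathsf e(p,\delta)|\lesssim M^{-2}+k_M(\delta)\big(\ell+M^{-a-b}\big).
\]
The integral of $k_M$ is $O(M^{-1})$, which finishes the proof.
\end{proof}

\section{Construction of the correctors}\label{SecCorr}

\subsection{Proof of Proposition~\ref{PropEven}}

Let $\Lambda=\langle\epsilon P\rangle$, $R=(1+\epsilon^2H)^{-1}$ and $R_0=\Lambda^{-2}$. We have $\|\Lambda R\Lambda\|\le2$ and $\|\Lambda^{-1}V\Lambda^{-1}\|\le V_*\sum_p\langle\epsilon p\rangle^{-2}\lesssim\epsilon^{-1}$. The resolvent identity gives
\begin{equation}\label{Res}
\|\Lambda(R-R_0)\Lambda\|=\epsilon^2\|(\Lambda^{-1}V\Lambda^{-1})(\Lambda R\Lambda)\|\lesssim\epsilon .
\end{equation}
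Part (1) follows by writing $R^n-R_0^n=\sum_iR_0^i(R-R_0)R^{n-1-i}$.

For Part (2), consider
\[
F(w)=\tau_{w/\epsilon}(F)=\varphi\big((1+\epsilon^2H+2w\epsilon P+w^2)^{-1}\big).
\]
This is smooth in norm. Its derivatives at $w=0$ are fixed polynomials in $R$ and $\epsilon PR$, both of which have norm at most $2$. Its derivatives at any $w$ are unitary conjugates of those at $0$. So $F''$ and $F'''$ are bounded, uniformly in $w$ and $\epsilon$.

Replacing $R$ by $R_0$ turns $F''(0)$ into $f''(\epsilon P)$. By~\eqref{Res}, the change is $O(\epsilon)$. Finally, insert the second-order Taylor expansion into $\cR(\cK F-F)=\int dv\,j(v)(F(\epsilon v)-F(0))$. The linear term integrates to zero, and the remainder is $O(\min(\epsilon^2v^2,\epsilon^3|v|^3))$. \qed

\subsection{Proof of Proposition~\ref{PropOdd}}

I first build a corrector on one momentum scale.

\begin{lemma}\label{LemScale}
Let $\phi$ be as in Lem.~\ref{LemRefl}, let $M$ be large, and put $D=\phi(P/M)$. There is a self-adjoint periodic operator $B$ such that
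\[
\|B\|\lesssim1,\qquad\|\jP\cS B\|\lesssim M,\qquad\|\jP(\cS B-D)\|_\av\lesssim M^{\frac12},
\]
\[
\|\cR(\cK\cS B-B)+2r(P)D\|_\av\lesssim e_M .
\]
\end{lemma}

\begin{proof}
I take $B=D+B_1+D_1$. The term $B_1$ accounts for the coherences that survive one kick. The term $D_1$ accounts for the dependence of the reflection probability on $\delta$.

\smallskip\noindent(i). \emph{The coherences.} With $G$ from Lem.~\ref{LemRefl}, let $G'$ be the off-diagonal part of $G-1_{W^c}G1_{W^c}$. Put $D_e=\mathsf e(P,\delta(P))$. By that lemma,
\begin{equation}\label{Split}
G=G'+D_e+O_\av(e_M),\qquad\|G'\|_\av\lesssim\ell,\qquad\|\jP G'\|_\av\lesssim M^{\frac12}.
\end{equation}
Define
\[
B_1=\frac1\cR\int_{|v|\le M/8}dv\,j(v)\,\tau_v(G').
\]
By Chebyshev's inequality, $\|\cK G'-B_1\|_\av\lesssim M^{-2}$. By (2) of List~\ref{Ass}, the integral over $v$ converts averaged bounds into uniform bounds:
\[
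\|B_1\|\lesssim\ell,\qquad\|\jP B_1\|\lesssim\|\jP G'\|_\av+M\|G'\|_\av\lesssim M^{\frac12}.
\]
Moreover $\Pi B_1=0$, and every nonzero entry of $B_1$ has an index in $W'$. Lemma~\ref{LemDeph} therefore gives a second factor of $\ell$:
\begin{equation}\label{Second}
\|\cS B_1\|_\av\lesssim\ell^2 .
\end{equation}

\smallskip\noindent(ii). \emph{The dependence on $\delta$.} On the circle $\R/\frac12\Z$, let $\mathsf Kw(\delta)=\cR^{-1}\int dv\,j(v)w(\delta+v)$, and let $\bar w$ be the mean of $w$. The operator $\mathsf K$ is convolution with a bounded probability density. The Fourier coefficients of this density are square summable, and at nonzero frequencies their moduli have supremum less than one. Hence
\[
\sum_{n\ge1}\|\mathsf K^n(w-\bar w)\|_\infty\lesssim\|w\|_1 .
\]
By~\eqref{Deriv}, $|\mathsf e(p,\delta)|+M|\partial_p\mathsf e(p,\delta)|\lesssim k_M(\delta)$. Treating $p$ as a parameter, define
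\[
\mathsf d(p,\cdot)=\sum_{n\ge1}\mathsf K^n\big(\mathsf e(p,\cdot)-\bar{\mathsf e}(p)\big),\qquad D_1=\mathsf d(P,\delta(P)).
\]
Then $|\mathsf d|\lesssim M^{-1}$, $|\partial_p\mathsf d|\lesssim M^{-2}$, and $\mathsf K(\mathsf e+\mathsf d)=\mathsf d+\bar{\mathsf e}$.

The operator $\cK(D_e+D_1)$ is multiplication by $\cR^{-1}\int dv\,j(v)(\mathsf e+\mathsf d)(p+v,\delta(p+v))$. Replace the first argument $p+v$ by $p$. In the fiber $q$, the error is at most a multiple of
\[
\int dv\,j(v)|v|\big(M^{-1}k_M(\delta(q+v))+M^{-2}\big),
\]
whose integral over $q$ is $O(M^{-2})$. Therefore
\begin{equation}\label{Cell}
\cK(D_e+D_1)-D_1=\bar{\mathsf e}(P)+O_\av(M^{-2}).
\end{equation}
Since $D_1$ is diagonal and supported in $W$, Lem.~\ref{LemDeph} gives $\|\cS D_1-D_1\|_\av\lesssim\ell/M$.

\smallskip\noindent(iii). \emph{Conclusion.} We have $\cS B-D=G+\cS B_1+\cS D_1$. The first three bounds of the lemma follow from this identity, \eqref{Basic}, Lem.~\ref{LemRefl}(2), and the bounds above. For the last one, write
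\begin{align*}
\cK\cS B-B={}&\big(\cK(D_e+D_1)-D_1\big)+(\cK D-D)+(\cK G'-B_1)\\
&+\cK(G-G'-D_e)+\cK\cS B_1+\cK(\cS D_1-D_1).
\end{align*}
By Taylor's formula and (1) of List~\ref{Ass}, $\cK D-D=O(M^{-2})$. The last four terms are $O_\av(e_M)$ by (i) and (ii). The first term is given by~\eqref{Cell}, and $\cR\bar{\mathsf e}(P)=-2r(P)D+O(M^{-2})$ by~\eqref{Mean}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{PropOdd}]
Let $\xi$ be smooth and even, with values in $[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Fix a large $M_0$ and set $m(p)=(1-\xi(p/M_0))/(2r(p))$. For $M=2^nM_0$ with $n\ge0$, define
\[
\phi_M(y)=\big(\xi(y/2)-\xi(y)\big)\frac{My\,f(\epsilon My)}{2r(My)} .
\]
These functions are odd and supported in $1\le|y|\le4$, and $\sum_M\phi_M(p/M)=m(p)pf(\epsilon p)$. For $f\in\cD$, the $i$th derivative of $f$ is $O(\langle y\rangle^{-6-i})$. With the explicit form of $r$, this gives
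\[
\|\phi_M\|_{C^2}\lesssim M^{2+2a}\langle\epsilon M\rangle^{-6}.
\]
Apply Lem.~\ref{LemScale} to a multiple of each $\phi_M$ and rescale, and let $B$ be the sum of the resulting operators. We have $\sum_MM^s\langle\epsilon M\rangle^{-6}\lesssim\epsilon^{-s}$ for $0<s<6$. The four bounds of the lemma give the four bounds of the proposition, with
\[
s=2+2a,\qquad3+2a,\qquad\tfrac52+2a,\qquad\tfrac12+a-\eta
\]
respectively. In Part (3) there is the additional term $\xi(P/M_0)Pf(\epsilon P)$, which is $O(1)$.
\end{proof}

\section{The mean square displacement}\label{SecMSD}

In this section I assume the hypotheses of Thm.~\ref{ThmMSD}. Write $\E_s[A]=\Tr[\rho_sA]$. For a random operator $I$, let $|I|_\rho^2=\E\|I\rho^{1/2}\|_{\rm HS}^2$.

\begin{lemma}\label{LemTail}
Let $s\le t$ and $1\le t\le K^2$, and put $S=1-(1+H/K^2)^{-1}$. For each integer $n\ge1$, let $b_n=(t/K^2)^n+tK^{-3}+K^{-2}$. Then
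\[
\E_s[S^n]\lesssim b_n,\qquad\E_s[1_{|P|\ge K}]\lesssim b_n,\qquad\E_s[HS^n]\lesssim1+tb_n+t/K ,
\]
with constants depending on $n$ and $\rho$.
\end{lemma}

\begin{proof}
Let $z(y)=y^2/(1+y^2)$. Direct differentiation gives $(z^n)''\lesssim z^{n-1}$ and $(y^2z^n)''\lesssim z^n$. Both parts of Prop.~\ref{PropEven}, with $\epsilon=1/K$, then give the operator inequality
\[
\cL S^n\le CK^{-2}S^{n-1}+CK^{-3}.
\]
Initially $\E_0[S^n]\le K^{-2}\Tr[\rho H]$. The first bound follows by induction on $n$.

For a unit vector $\psi$, Prop.~\ref{PropEven}(1) gives $\|1_{|P|\ge K}\psi\|\le2^n\|z^n(P/K)\psi\|\lesssim\|S^n\psi\|+K^{-1}$. Since $S^{2n}\le S^n$, the second bound follows.

For the third, use $HS^n=H-K^2\sum_{i=1}^nS^i$ and $y^2z^n=y^2-\sum_{i=1}^nz^i$. The identity $\tau_v(H)=H+2vP+v^2$ implies $\E_s[H]=\E_0[H]+\sigma s$. So Prop.~\ref{PropEven} yields
\[
\frac d{ds}\E_s[HS^n]=\frac\sigma2\E_s\big[(y^2z^n)''(P/K)\big]+O(K^{-1})\le C\,\E_s[S^n]+CK^{-1}.\qedhere
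\]
\end{proof}

\begin{proof}[Proof of Thm.~\ref{ThmMSD}]
Write $A_s=U_s^*AU_s$. On $D(X)\cap D(P)$,
\[
X_t=X+\frac2\lambda\int_0^tds\,P_s .
\]
Between kicks this follows by differentiating $e^{-i\theta X}e^{-isH}\psi=e^{-is\tau_\theta(H)}e^{-i\theta X}\psi$ at $\theta=0$ with Duhamel's formula, and the kicks commute with $X$. It therefore suffices to prove that
\begin{equation}\label{Goal}
t^{-\frac52-a}\Big|\int_0^tds\,P_s\Big|_\rho^2\longrightarrow\frac1\nu\int_0^1ds\,\E\big|\sigma^{\frac12}\bB_s\big|^{3+2a}.
\end{equation}
The constant in the theorem then comes from $\E|\bB_1|^{3+2a}=2^{\frac32+a}\Gamma(2+a)/\sqrt\pi$.

Take $\epsilon=t^{-\frac12-\varrho}$, where $\varrho>0$ is small in terms of $\eta$ and $\frac12-a$. Choose an integer $n\ge1/(2\varrho)$. Let $f\in\cD$ correspond to $\varphi(x)=1-(1-x^3)^n$, so that $0\le f\le1$ and $f(0)=1$. Put $G=Pf(\epsilon P)$.

\smallskip\noindent(i). \emph{Removing large momenta.} With $K=1/\epsilon$ we have $(1-F)^2\le3^nS^n$. By Prop.~\ref{PropEven}(1) and Lem.~\ref{LemTail},
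\[
|P_s-G_s|_\rho^2\lesssim1+\E_s[HS^n]\lesssim t^{\frac12-\varrho}.
\]
So $|\int_0^tds\,(P_s-G_s)|_\rho=o(t^{5/4})$.

\smallskip\noindent(ii). \emph{Inserting the corrector.} Let $\chi$ be given by Prop.~\ref{PropOdd}. Put $\Theta=-\cL\chi$ and $\cE=G-\Theta$. Then
\[
\|\chi\|+\|\cE\|\lesssim\epsilon^{-2-2a}=o(t^{\frac54+\frac a2}),\qquad t\|\cE\|_\av\lesssim t\epsilon^{-\frac12-a+\eta}=o(t^{\frac54+\frac a2}).
\]
By the Markov property and two uses of Lem.~\ref{LemBasic}(1),
\[
\Big|\int_0^tds\,\cE_s\Big|_\rho^2=2\,{\rm Re}\int_0^tdr\,\E_r\Big[\cE\int_0^{t-r}ds\,\Phi_s^*\cE\Big]\lesssim\big(\|\cE\|+t\|\cE\|_\av\big)^2=o(t^{\frac52+a}).
\]
Thus $\int_0^tds\,P_s$ can be replaced in~\eqref{Goal} by $I=\int_0^tds\,\Theta_s$.

Given the kicks up to time $r$, the operators $\int_r^tds\,\Theta_s$ and $\chi_r-\chi_t$ have the same conditional expectation, by Lem.~\ref{LemBasic}(2). With $\{\cdot,\cdot\}$ denoting the anticommutator, it follows that
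\begin{equation}\label{Square}
|I|_\rho^2=\int_0^tdr\,\E_r[\{\Theta,\chi\}]-\E\,\Tr[\rho\{I,\chi_t\}].
\end{equation}
The last term is at most $2\|\chi\|\,|I|_\rho=o(t^{\frac54+\frac a2})|I|_\rho$ in absolute value. By Prop.~\ref{PropOdd},
\[
\{\Theta,\chi\}=2m(P)P^2f(\epsilon P)^2+\cE',\qquad\|\cE'\|\lesssim\epsilon^{-4-4a},\qquad\|\cE'\|_\av\lesssim\epsilon^{-\frac52-3a}.
\]
Since $a<\frac12$ and $\varrho$ is small, Lem.~\ref{LemBasic}(1) shows that $\cE'$ contributes $o(t^{\frac52+a})$ to~\eqref{Square}.

\smallskip\noindent(iii). \emph{The main term.} It remains to show that
\[
t^{-\frac32-a}\,\E_{st}\big[2m(P)P^2f(\epsilon P)^2\big]\longrightarrow\nu^{-1}\E\big|\sigma^{\frac12}\bB_s\big|^{3+2a},
\]
boundedly for $s\in[0,1]$. By~\eqref{Weak} with $u=0$, the law of $t^{-1/2}|P|$ in the state $\rho_{st}$ converges to that of $|\sigma^{1/2}\bB_s|$. On $|p|\le K_0t^{1/2}$, we have $f(\epsilon p)\to1$ uniformly. So only the tail $|p|>K_0t^{1/2}$ needs a bound. Apply Lem.~\ref{LemTail} with $n=3$ and sum over dyadic $K\ge K_0t^{1/2}$. The tail contributes at most a multiple of
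\[
\sum_KK^{3+2a}\langle\epsilon K\rangle^{-12}\big(t^3K^{-6}+tK^{-3}+K^{-2}\big)\lesssim K_0^{-1}t^{\frac32+a}+t\epsilon^{-2a}\log t+\epsilon^{-1-2a}.
\]
The last two terms are $o(t^{\frac32+a})$. Letting $t\to\infty$ and then $K_0\to\infty$ proves the claim. Now~\eqref{Square} gives~\eqref{Goal}.
\end{proof}

\section{The limiting classical process}\label{SecClassical}

Let $V$ be the Dirac comb. For $q\notin\frac12\Z$ the eigenvalues of $H_q$ are simple. In the extended-zone scheme, its normalized eigenvectors are labeled $\psi_k$, $k\in q+\Z$, so that the eigenvalue $E(k)$ increases with $|k|$. The process $K_t$ of~\cite{C1} jumps at rate $\cR$. It draws $v$ with density $j/\cR$, and then moves from $k$ to $k'\in k+v+\Z$ with probability $|\langle\psi_{k'}|e^{ivX}\psi_k\rangle|^2$.

For a periodic operator $A$, put $[A](k)=\langle\psi_k|A\psi_k\rangle$. If $A$ is diagonal in the basis $\psi_k$, then the generator $\mathbf L$ of $K_t$ satisfies $\mathbf L[A]=\cR[\cK A-A]$.

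\begin{proof}[Proof of Thm.~\ref{ThmCl}]
Take $\lambda=a=0$, $\epsilon=t^{-1/2}$ and $\vartheta=u\epsilon^{5/2}$. The role of $\Phi_s^\theta$ is played by
\[
\Psi_sw(k)=\E_k\big[e^{i\vartheta\int_0^sdr\,K_r}w(K_s)\big],
\]
whose generator is $\mathbf L+i\vartheta k$. Regard $w$ as a diagonal operator, so that $\|w\|_\av=\int dq\,\sup_{k\in q+\Z}|w(k)|$. Since $K_s-K_0=L_s$ modulo one, Lem.~\ref{LemBasic}(1) holds for $\Psi_s$.

I need two facts about $\psi_k$. The Neumann series in Lem.~\ref{LemPairs} converges for $P^2+sV$ for all $0\le s\le1$, so no eigenvalue crosses the circle used there as $s$ varies. Hence, for large $|k|$, $\psi_k=J_Ne$ with $N=N(k)$ and $e$ an eigenvector of $h_N$. In particular $E(k)^{1/2}=|k|+O(1)$. With Prop.~\ref{PropEven}(1), this gives the first fact:
\begin{equation}\label{Cl1}
\sup_k\big|[f(\epsilon P)](k)-f(\epsilon k)\big|\lesssim\epsilon,\qquad f\in\cD .
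\end{equation}
By density, the left side is $o(1)$ for every $f\in C_0^{\rm ev}$. The second fact is
\begin{equation}\label{Cl2}
|[P](k)-k|\le\|(P-k)\psi_k\|\lesssim\min\big(\langle k\rangle,|\delta(k)|^{-1}\big).
\end{equation}
The bound by $\langle k\rangle$ follows from $P^2\le2H$. When $N|\delta|$ is large, \eqref{TwoLevel} gives $\|(P-k)e\|\lesssim|\delta|^{-1}$, and~\eqref{Sums} gives $\|(P-k)(J_N-Q_N^0)\|\lesssim1$. This proves~\eqref{Cl2}.

For $f\in\cD$, take $A=F+i\vartheta\chi$ as before. At $\lambda=0$ this operator is diagonal in the basis $\psi_k$, and $[\chi]=[B]$. Consequently
\[
(\mathbf L+i\vartheta k)[A]=\big[\cR(\cK F-F)+i\vartheta\cR(\cK\chi-B)+i\vartheta PA\big]+i\vartheta(k-[P])[A].
\]
The operator in the first bracket is the one estimated in~\eqref{Gen} and~\eqref{Err}. Those estimates use only the two propositions, so they hold at $\lambda=0$.

For the last term, we have $\|A\|\lesssim1$ and $\|H^{1/2}A\|\lesssim\epsilon^{-1}$. So $|[A](k)|\lesssim\min\big(1,(\epsilon\langle k\rangle)^{-1}\big)$. By~\eqref{Cl2}, the last term is at most $C|\vartheta|\min(\epsilon^{-1},|\delta(k)|^{-1})$. Its supremum is $O(\varsigma)$, and its averaged norm is $O(|\vartheta|\log t)=o(1/t)$.

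In view of~\eqref{Cl1}, the estimate~\eqref{Int} therefore holds with $\Psi$ in place of $\Phi^\theta$ and $f(\epsilon k)$ in place of $f(\epsilon P)$. The argument following~\eqref{Int} gives
\[
\sup_k\big|\Psi_{st}\big(f(\epsilon\,\cdot)\big)(k)-(\bT_s^uf)(\epsilon k)\big|\to0,\qquad f\in C_0^{\rm ev}.
\]
This is~\eqref{Chain} for the Markov process $(K_t,\int_0^tdr\,K_r)$. Integration over $u$ and (EK2) finish the proof, exactly as for Thm.~\ref{Main}(2).
\end{proof}

\appendix
\section{A core for the limiting generator}\label{AppCore}

Put $W(y)=\frac{u^2}{2\nu}|y|^{3+2a}$. The Feynman--Kac semigroup $\bT_s^u$ is a strongly continuous contraction semigroup on $C_0(\R)$, and it preserves even functions. By It\^o's formula, its domain contains $\cD$ and $C_c^\infty(\R)$.

To see that $C_c^\infty$ is a core, it suffices to show that $(1-\cA)C_c^\infty$ is dense. Let $\mu$ be a finite signed measure that annihilates this set. Then $\frac{\kappa\sigma}2\mu''=(1+W)\mu$ as distributions. If $\kappa=0$, then $\mu=0$. If $\kappa>0$, then $\mu$ is an integrable $C^2$ function and $|\mu|$ is convex, so again $\mu=0$. By symmetrization, the even functions in $C_c^\infty$ form a core in $C_0^{\rm ev}$.

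A smooth even function is a smooth function of $y^2$~\cite{Whitney}. So an even $f\in C_c^\infty$ equals $x^3\psi(x)$, where $x=(1+y^2)^{-1}$ and $\psi\in C^\infty[0,1]$. Approximate $\psi$ in $C^2[0,1]$ by polynomials $\psi_n$, and put $f_n=x^3\psi_n(x)\in\cD$. The functions $x'(y)$, $x''(y)$ and $W(y)x^3$ are bounded. Hence $f_n\to f$ and $\cA f_n\to\cA f$ uniformly, and $\cD$ is a core.

\end{document}
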